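\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\newtheorem{lab}[prop]{}

\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\So}{\Sigma^\circ}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\x}{{\mathtt{x}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
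\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ternary forms with rational coefficients]
{Hilbert's theorem on ternary forms\\ over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert proved in 1893 that a nonnegative real ternary form of degree
$d$ becomes a sum of squares when multiplied by a suitable form of
degree $d-4$. We determine, in every degree, all forms over $\Q$ for
which this fails over $\Q$. They are certain products of lines and
conics. A positive definite multiplier of degree $d-2$ exists without
exception. It follows that real degree bounds in Hilbert's 17th
problem for ternary forms hold over $\Q$ up to an additive term $d-2$.
We also answer the ternary case of a question of Scheiderer, up to a
factor of two: A rational form that is a sum of squares over $\R$ has
a rational denominator of degree $2d-4$.
\end{abstract}

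\maketitle


\section*{Introduction}

Let $f$ be a nonnegative form with coefficients in $k$, where $k=\Q$
or $k=\R$. We call a form $h\ne0$ over $k$ a \emph{multiplier} for $f$
over $k$ if $fh$ is a sum of squares of forms over $k$. If $h$ is
itself a sum of squares over $k$, we call it a \emph{denominator} for
$f$ over $k$. A denominator exhibits $f$ as a sum of squares of
rational functions, and one always exists by Artin's theorem
\cite{ar}. For $k=\Q$ it is a proof of $f\ge0$ that can be checked in
exact arithmetic.

Scheiderer \cite{sch:rat} discovered that rational certificates can
require higher degrees than real ones. Answering a question of
Sturmfels, he showed that certain products of $d$ conjugate linear
forms are sums of squares over $\R$, but have no multiplier over $\Q$
of degree less than $d-2$. He proved that there are no other
counterexamples among ternary quartics, and he asked for a bound on
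the degree of rational denominators of forms that are sums of squares
over $\R$ (\cite{sch:rat} 5.5). Further counterexamples were given by
Laplagne \cite{la} and by Capco and Scheiderer \cite{cs}.

In this paper we determine what rationality costs for ternary forms of
arbitrary degree $d$. Over $\R$, the basic result is Hilbert's theorem
\cite{h} that there is always a multiplier of degree $d-4$. By
iteration one gets a denominator of degree about $d^2/8$. Blekherman
\cite{bl} gave a proof by convex duality. The method was extended to
curves in \cite{bsv} and to surfaces in \cite{bssv}, where Hilbert's
bound for denominators was improved. These arguments give no control
over the field of coefficients. Over $\Q$, the only published bound in
terms of $d$ that we know of for $d\ge6$ is the tower of exponentials
of Lombardi, Perrucci and Roy \cite{lpr}, which holds in any number of
variables.

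Our main result, Theorem \ref{main}, says that a nonnegative ternary
form $f$ over $\Q$ has a multiplier of degree $d-4$ over $\Q$, except
precisely when the following three conditions hold. The curve $f=0$ is
a reduced union of lines and conics; each of the conics is Galois
conjugate to a real conic; and each singular point is a double point
that is Galois conjugate to a real point. Thus Scheiderer's
construction, together with an analogue involving conics, accounts for
every failure of Hilbert's theorem over $\Q$. The case $d=4$ is his
classification of ternary quartics, for which we obtain a proof that
does not use the list of singular quartic curves.

Sections \ref{sect:round} and \ref{sect:curves} contain the tools. The
idea is to look for a sum of squares that vanishes on the curve $f=0$
and whose summands span a \emph{complete} linear system of adjoint
curves. Such a system is defined over $\Q$, no matter which singular
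points are real, so the identity can be rounded to a rational one. In
Section \ref{sect:pd} we combine this with a local theorem of
Scheiderer and show that there is always a positive definite
multiplier of degree $d-2$ over $\Q$ (Theorem \ref{pdmult}). The
classification is proved in Section \ref{sect:exc}.

Section \ref{sect:denoms} deals with denominators. If $f$ is a sum of
squares over $\R$, it has a positive definite denominator of degree
$2d-4$ over $\Q$ (Theorem \ref{sosdenom}). In view of Scheiderer's
examples, this answers his question for ternary forms up to a factor
of two. For the exceptional forms of Theorem \ref{main}, the least
degree of a denominator is exactly $d-2$ (Proposition \ref{excdenom}).
In three variables this settles a question of Roy that was answered in
\cite{sch:rat} for $d=4$. For arbitrary nonnegative ternary forms, we
show that every real degree bound transfers to $\Q$ at an additive
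cost of $d-2$ (Theorem \ref{transfer}). Hilbert's own bound transfers
at a cost of $2$, and the result is optimal for $d=4,\,6,\,8$
(Corollary \ref{hilbbound}).

Our methods are specific to three variables. For four or more
variables we do not improve on the known general bounds, see Section
\ref{sect:open}.


\section{Rounding sums of squares}\label{sect:round}

\begin{lab}
Throughout we write $\x=(x_0,x_1,x_2)$ and $q=x_0^2+x_1^2+x_2^2$, and
$R_t$ is the space of forms of degree $t$ in $\R[\x]$. Galois
conjugation refers to $\Gal(\ol\Q/\Q)$, where $\ol\Q\subset\C$. A bar
over a point, curve or form denotes complex conjugation.

Given linear spaces $U$, $V$ of forms, let $UV$ be the span of the
products $uv$ with $u\in U$, $v\in V$. For $U\subset R_t$ put
$$\So U\>:=\>\bigl\{u_1^2+\cdots+u_r^2\colon r\ge1,\ u_1,\dots,u_r
\text{ span }U\bigr\}.$$
This is the image of the cone of positive definite tensors under the
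surjective linear map $S^2U\to UU$. Hence $\So U$ is open in $UU$.
Clearly $\So U+\So V\subset\So(U+V)$ for $U,V\subset R_t$, and
$\So U\cdot\So V\subset\So(UV)$. In particular $q^t\in\So R_t$.
\end{lab}

Part (a) of the first lemma is the usual rounding argument, see
\cite{hi} and \cite{sch:rat} Section~4.

\begin{lem}\label{round}
Let $U\subset R_t$ be a linear subspace defined over $\Q$.
\begin{itemize}
\item[(a)]
Every form in $\So U\cap\Q[\x]$ is a sum of squares over $\Q$.
\item[(b)]
Let $f\in\Q[\x]$ and $h\in\R[\x]$ be nonzero forms with $fh\in\So U$.
Then $h$ can be approximated by multipliers for $f$ over $\Q$ of the
same degree.
\end{itemize}
\end{lem}

\begin{proof}
(a) The fibre of $S^2U\to UU$ over the given form is an affine space
defined over $\Q$, and it meets the open cone of positive definite
tensors. So it contains a rational positive definite tensor.
Diagonalize it, and write the positive rational coefficients as sums
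of squares.

(b) The forms $h'$ of degree $\deg(h)$ with $fh'\in UU$ make up a
linear space defined over $\Q$. In this space, the condition
$fh'\in\So U$ defines an open neighborhood of $h$. Apply (a) to its
rational points.
\end{proof}

\begin{lem}\label{absorb}
Let $V\subset U\subset R_t$ be linear subspaces, and let
$u_1,\dots,u_r\in U$ span $U$ modulo $V$. Let $g$ be a form with
$g-\sum_iu_i^2\in UV$, and let $s\in\So V$. Then $g+cs\in\So U$ for
all large $c\in\R$.
\end{lem}

\begin{proof}
Write $U=U'\oplus V$ and partition Gram matrices accordingly. The
$U'$-block of the Gram matrix of $\sum_iu_i^2$ is positive definite,
and every element of $UV$ has a Gram matrix with zero $U'$-block. So
$g$ and $s$ have Gram matrices
$$\begin{pmatrix}M&N\\N^t&N'\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&0\\0&S\end{pmatrix}$$
with $M$ and $S$ positive definite. For large $c$, the Schur
complement $cS+N'-N^tM^{-1}N$ is positive definite as well.
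\end{proof}

Membership in $UV$ will be checked locally, using the following fact.

\begin{lem}\label{product}
Let $t\ge1$, and let $\cI$, $\cJ$ be the ideal sheaves of two finite
subschemes of $\P^2$, each of which imposes independent conditions on
forms of degree $t-1$. Then
$H^0(\cI\cJ(2t))=H^0(\cI(t))\,H^0(\cJ(t))$.
\end{lem}

\begin{proof}
The corresponding saturated homogeneous ideals $I$ and $J$ have
Castelnuovo-Mumford regularity at most $t$. So they are generated in
degrees $\le t$, and $(IJ)_{2t}=I_tJ_t$. By \cite{ch} Theorem 2.5, the
inequality $\operatorname{reg}(IJ)\le\operatorname{reg}(I)+
\operatorname{reg}(J)$ holds whenever $I$ defines a finite projective
scheme. Therefore $IJ$ agrees with its saturation in degree $2t$.
\end{proof}


\section{Curves without real points}\label{sect:curves}

On a curve without real points, the sections of a sufficiently
positive line bundle satisfy a nontrivial relation $\sum_is_i^2=0$.
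Results of this type are the basis of \cite{bl}, \cite{bsv} and
\cite{bssv}, and we borrow from these papers the use of extreme rays
and the count of signs at pairs of conjugate points. For rounding we
need more, namely a relation in which all sections take part. This is
provided by Clifford's theorem.

\begin{prop}\label{curve}
Let $X$ be a nonsingular projective curve over $\R$, not necessarily
connected, with $X(\R)=\varnothing$. Let $L$ be a line bundle on $X$.
Assume that $\deg(L|_Y)>2g(Y)$ for every connected component $Y$ of
$X$ that remains connected over $\C$. Then there are sections
$s_1,\dots,s_N$ that span $H^0(X,L)$ over $\R$ and satisfy
$s_1^2+\cdots+s_N^2=0$.
\end{prop}

\begin{proof}
We can assume that $X$ is connected. If $X$ is disconnected over $\C$,
there is $\iota\in H^0(X,\cO_X)$ with $\iota^2=-1$. Then we add up the
relations $s^2+(\iota s)^2=0$, with $s$ running through a basis. So
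let $X$ be geometrically connected of genus $g$, and let
$\delta=\deg(L)>2g$. Then $L$ is very ample and $H^1(X,L)=0$.

Suppose that the kernel of $S^2H^0(L)\to H^0(L^2)$ contains no
positive definite tensor. By the separation theorem there is a linear
form $\lambda$ on $H^0(L^2)$ for which the bilinear form
$\beta(s,s')=\lambda(ss')$ on $H^0(L)$ is positive semidefinite and
nonzero. The positive semidefinite forms that arise in this way make
up a closed pointed convex cone. We choose $\lambda$ such that $\beta$
spans an extreme ray of this cone, and we let $W$ be the kernel of
$\beta$.

We claim that $W$ has no base point. Suppose that all sections in $W$
vanish at $z\in X(\C)$. Trivialize $L$ at $z$, and put
$\beta'(s,s')=\re(s(z)s'(z))$. The kernel of $\beta'$ contains $W$, so
$\beta\pm\epsilon\beta'$ lies in our cone for small $\epsilon$. Hence
$\beta'$ is a multiple of $\beta$. But $z\ne\ol z$, and $L$ separates
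these two points. So evaluation at $z$ maps $H^0(L)$ onto $\C$, and
$\beta'$ is indefinite. This proves the claim.

By Bertini's theorem some $s\in W$ has only simple zeros. The form
$\lambda$ vanishes on $sH^0(L)$, which is the space of all sections of
$L^2$ that vanish at these zeros. Therefore
$$\lambda(u)\>=\>\re\sum_{j=1}^rc_j\,u(z_j)\qquad(u\in H^0(L^2)),$$
where $r\ge1$, the $c_j\in\C$ are nonzero, and
$z_1,\ol z_1,\dots,z_r,\ol z_r$ are distinct zeros of $s$. Let $E$ be
the sum of these $2r$ points. The real quadratic form
$\re\sum_jc_jw_j^2$ on $\C^r$ has signature $(r,r)$, and it is
nonnegative on the image of $H^0(L)$. So this image has real dimension
at most $r$. Its codimension is $h^1(L-E)$, whence
$$h^0(K_X-L+E)\>=\>h^1(L-E)\>\ge\>r\>\ge\>1.$$
Moreover $h^1(K_X-L+E)=h^0(L-E)\ge1$, because of the section $s$. So
Clifford's theorem applies and gives
$$h^0(K_X-L+E)\>\le\>\tfrac12(2g-2-\delta+2r)+1\>=\>r+g-\tfrac\delta2
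\><\>r,$$
a contradiction.
\end{proof}

\begin{lab}\label{adjoint}
Let $f\in\Q[\x]$ be a squarefree nonnegative form of degree $d\ge2$,
let $C\subset\P^2$ be the curve $f=0$, and let $\nu\colon\wt C\to C$
be its normalization. Every real zero of $f$ is a singular point of
$C$. So $\wt C(\R)$ is finite, and hence it is empty. In particular,
if an irreducible component of $C_\C$ is real (that is, defined over
$\R$), then its degree is even.

We recall some standard facts on reduced plane curves, see
\cite{bhpv} II.6. The Poincar\'e residue $\eta$ of $f$ is a nowhere
vanishing section of $\omega_C(3-d)$, defined over $\Q$. For $t<d$,
the map $u\mapsto u\eta$ identifies the forms of degree $t$ with the
global sections of $\omega_C(t-d+3)$. The sections of $\omega_C$ near
a point $z$ are the meromorphic differentials $\alpha$ on $\wt C$ that
satisfy
\begin{equation}\label{rosenlicht}
\sum_{\nu(y)=z}\operatorname{res}_y(\varphi\alpha)\>=\>0\quad
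\text{for all }\varphi\in\cO_{C,z}.
\end{equation}
The \emph{adjoint ideal} $\cA\subset\cO_{\P^2}$ consists of the
functions $u$ for which $u\eta$ has no pole on $\wt C$. It is defined
over $\Q$, it cuts out a finite scheme $Z$ supported at the singular
points of $C$, and there is an exact sequence
$$0\to\cO_{\P^2}(t-d)\to\cA(t)\to\nu_*\omega_{\wt C}(t-d+3)\to0.$$
Let $A_t\subset R_t$ be the space of real global sections of $\cA(t)$.
The sequence shows that
\begin{equation}\label{adjiso}
A_t\>\cong\>H^0\bigl(\wt C_\R,\,\omega_{\wt C}(t-d+3)\bigr)\quad
\text{for }t<d,
\end{equation}
and that $H^1(\cA(t))=0$ for $t\ge d-2$. So $Z$ imposes independent
conditions on forms of any degree $t\ge d-2$, and so does every
subscheme of $Z$.
\end{lab}

\begin{cor}\label{adjrel}
For $f$ as in \ref{adjoint} there is a nonnegative form
$h_1\in R_{d-2}$ with $fh_1\in\So A_{d-1}$.
\end{cor}

\begin{proof}
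On the normalization of a real component of $C$ of degree $m\ge2$ and
geometric genus $g$, the bundle $\omega_{\wt C}(2)$ has degree
$2g-2+2m>2g$. By Proposition \ref{curve} and \eqref{adjiso}, some
element of $\So A_{d-1}$ vanishes on $C$, and so is divisible by $f$.
\end{proof}


\section{Positive definite multipliers}\label{sect:pd}

By Corollary \ref{adjrel} and Lemma \ref{round} there are multipliers
of degree $d-2$ over $\Q$. They may vanish at real zeros of $f$. To
remove these zeros we use a theorem of Scheiderer (\cite{sch:loc}
Theorem 4.8): \emph{In a regular local ring of dimension two that
contains $\frac12$, every element that is nonnegative on the real
spectrum is a sum of squares.} He passed from this local statement to
positive definite denominators over $\R$ in \cite{sch:surf}, without
degree bounds.

\begin{thm}\label{pdmult}
Every nonnegative form $f\in\Q[\x]$ of degree $d\ge2$ has a positive
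definite multiplier of degree $d-2$ over $\Q$.
\end{thm}

\begin{proof}
Square factors of $f$ can be dropped, since we may multiply a
multiplier by a power of $q$. So let $f$ be squarefree of degree
$d=2e\ge2$. We use the notation of \ref{adjoint}. After a rational
change of coordinates, $x_0$ has no zero on $Z$. Near $Z$ we regard
forms as functions by putting $x_0=1$.

Let $P$ be a closed point of the $\Q$-scheme $Z$, and let $\cO_P$ be
the local ring of $\P^2_\Q$ at $P$. Choose $w_1,\dots,w_m\in\cO_P$
that span $\cO_P/\cA_P$ over $\Q$. Adding a suitable constant to this
list, we can assume that $w=\sum_jw_j^2$ is a unit in $\cO_P$. The
element $q^{e-1}f/w$ is nonnegative on the real spectrum of $\cO_P$,
so it is a sum of squares $\sum_ig_i^2$ in $\cO_P$. Let $\cG_P$ be the
ideal generated by $\cA_P$ and the $g_i$, and let
$v_{P,1},v_{P,2},\dots$ be the products $w_jg_i$. Then
$$q^{e-1}f\>=\>\sum_lv_{P,l}^2\quad\text{in }\cO_P,$$
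and the $v_{P,l}$ span $\cG_P/\cA_P$ over $\Q$. The ideals $\cG_P$ are
the stalks along $Z$ of an ideal sheaf $\cG\supseteq\cA$ on $\P^2_\Q$.
Let $U\subset R_{d-1}$ be the space of real global sections of
$\cG(d-1)$. It is defined over $\Q$ and contains $V:=A_{d-1}$.

Since $Z$ imposes independent conditions in degree $d-1$, there are
forms $u_{P,l}\in\Q[\x]$ of degree $d-1$ such that $u_{P,l}\equiv
v_{P,l}$ modulo $\cA_P$, and $u_{P,l}\in\cA_{P'}$ for $P'\ne P$. These
forms lie in $U$ and span $U$ modulo $V$. At $P$ we have
$$v_{P,l}^2-u_{P,l}^2\>=\>(v_{P,l}+u_{P,l})(v_{P,l}-u_{P,l})\>\in\>
\cG_P\cA_P,$$
while $u_{P',l}^2\in\cA_P^2$ for $P'\ne P$. Hence
$q^{e-1}f-\sum_{P,l}u_{P,l}^2$ is a global section of $\cG\cA(2d-2)$.
By Lemma \ref{product} it lies in $UV$.

Now take $h_1$ as in Corollary \ref{adjrel}. By Lemma \ref{absorb} we
have $f\cdot(q^{e-1}+ch_1)\in\So U$ for large $c>0$. The form
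$q^{e-1}+ch_1$ is positive definite. So Lemma \ref{round}(b) yields a
positive definite multiplier over $\Q$.
\end{proof}


\section{The exceptions to Hilbert's theorem}\label{sect:exc}

In this section, a component of a curve means an irreducible component
over $\C$.

\begin{dfn}\label{dfnexc}
A nonnegative form $f\in\Q[\x]$ will be called \emph{exceptional} if
the curve $C=\{f=0\}$ has the following properties:
\begin{itemize}
\item[(1)]
$C$ is reduced, and each of its components is a line or a conic;
\item[(2)]
each of these conics has a Galois conjugate that is real;
\item[(3)]
each singular point of $C$ has multiplicity two and has a Galois
conjugate that is real.
\end{itemize}
\end{dfn}

\begin{thm}\label{main}
A nonnegative form $f\in\Q[\x]$ of degree $d\ge4$ has a multiplier of
degree $d-4$ over $\Q$ if and only if $f$ is not exceptional.
\end{thm}

\begin{examples}\label{ex}
1.\
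Let $K$ be a totally imaginary number field of degree $d$ such that
$\Gal(\ol\Q/\Q)$ acts doubly transitively on the embeddings of $K$.
Let $l$ be a linear form over $K$, no three of whose $d$ conjugates
have a common zero in $\P^2$. Then $N_{K/\Q}(l)$ is exceptional. These
are the forms constructed in \cite{sch:rat}, and they exist for every
even $d\ge4$.
\smallskip

2.\
For $d=4$ no conics can occur in \ref{dfnexc}. Indeed, all conic
components would be real. They would have no real points, and the
singular points on them would violate (3). So an exceptional quartic
consists of four lines in general position. Complex conjugation
permutes these lines as a double transposition, and (3) says that the
three double transpositions are conjugate in the Galois group. This
group is therefore $A_4$ or $S_4$, and we recover \cite{sch:rat}
Theorem 4.1.
\smallskip

3.\
Let $K=\Q(\alpha)$ with $\alpha=\sqrt[3]2$. The sextic
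$$N_{K/\Q}\bigl(x_0^2+\alpha x_1^2+\alpha^2x_2^2\bigr)\>=\>
x_0^6+2x_1^6+4x_2^6-6x_0^2x_1^2x_2^2$$
is exceptional. One of its three conics is real and has no real
points. The other two meet in the four real points given by
$x_0^2=\alpha x_1^2=\alpha^2x_2^2$, and the Galois group permutes the
three pairs of conics transitively.
\end{examples}

\begin{lab}\label{linesconics}
We begin the proof of Theorem \ref{main} with some remarks on
nonnegative forms $f$ that satisfy (1). Here $\wt C_\C$ is the
disjoint union of the components of $C$. So a real component is a
conic without real points. Given a component $\Gamma$ with equation
$g_\Gamma$, put $f_\Gamma=f/g_\Gamma$. We take $g_\Gamma$ to be real
when $\Gamma$ is real. The form $f_\Gamma$ vanishes on all other
components. On $\Gamma$, the section $f_\Gamma\eta$ is the Poincar\'e
residue of $g_\Gamma$, and so it has neither zeros nor poles. The
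bundle $\omega_\Gamma(1)$ has degree $-1$ if $\Gamma$ is a line. If
$\Gamma$ is a conic it is trivial, with generator $f_\Gamma\eta$.
\end{lab}

\begin{lab}
Let $f$ be exceptional, and let $fh=\sum_iu_i^2$ with forms
$u_i\in\Q[\x]$ of degree $d-2$. We show that $h=0$, by an extension of
the argument in \cite{sch:rat} Section~2.

Let $z$ be a real singular point. It lies on exactly two components
$\Gamma$ and $\ol\Gamma$. The real and imaginary parts of $g_\Gamma$
generate an ideal of finite colength in the local ring at $z$, and one
of them has nonzero differential at $z$. In suitable real analytic
coordinates $x,y$ this ideal is $(y,x^r)$, for some $r\ge1$. Since $f$
lies in its square, $\sum_iu_i(x,0)^2$ is divisible by $x^{2r}$. Hence
every $u_i$ lies in $(y,x^r)$, and thus in the ideal
$(g_\Gamma,g_{\ol\Gamma})$ of the complex local ring. It follows that
$u_i/f_\Gamma$ is regular on $\Gamma$ at $z$, and similarly for
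$\ol\Gamma$. So $u_i\eta$ has no pole over $z$.

Since $u_i$ is defined over $\Q$, condition (3) implies that $u_i\eta$
has no pole on $\wt C$ at all. By \ref{linesconics}, $u_i$ vanishes on
the lines in $C$, and on a conic $\Gamma$ it agrees with
$\gamma_if_\Gamma$ for some constant $\gamma_i$. If $\Gamma$ is real,
the $\gamma_i$ are real and $\sum_i\gamma_i^2=0$. So the $u_i$ vanish
on the real conics, and by (2) on all conics. Thus $f$ divides every
$u_i$, which forces $u_i=0$ and $h=0$.
\end{lab}

\begin{lab}\label{goal}
Conversely, assume that $f$ is not exceptional. If $f$ is not
squarefree, write $f=g^2f_0$ over $\Q$ with $\deg(f_0)\le d-2$. Either
$f_0$ is constant, or it has a multiplier of degree at most $d-4$ by
Theorem \ref{pdmult}. In both cases we are done after multiplying by a
power of $q$. So let $f$ be squarefree. By Lemma \ref{round}(b) it
suffices to find a subspace $U\ne0$ of $R_{d-2}$, defined over $\Q$,
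such that some element of $\So U$ vanishes on $C$.

First suppose that (1) or (2) fails. Then there is a Galois orbit of
components of some degree $m\ge2$, such that $m\ge3$ or no member of
the orbit is real. Let $X\subset\wt C$ be the normalization of their
union. Extending sections by zero and using \eqref{adjiso}, we regard
$U=H^0(X_\R,\omega_X(1))$ as a subspace of $A_{d-2}$. It is defined
over $\Q$. On a component of genus $g$, the bundle $\omega_X(1)$ has
degree $2g-2+m$, and its space of sections has dimension $g-1+m>0$. So
$U\ne0$, and Proposition \ref{curve} provides the required element of
$\So U$.
\end{lab}

\begin{lab}\label{logforms}
There remains the case where (1) holds and (3) fails. Then there is a
Galois orbit $S$ of singular points such that every real point in $S$
(if there is any) lies on at least three components. Let $U_\C$
consist of the complex forms $u$ of degree $d-2$ with the following
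two properties:
\begin{itemize}
\item[(i)]
on each component of $C$, the poles of $u\eta$ are simple and lie in
$S$;
\item[(ii)]
$u$ vanishes on the components that do not meet $S$.
\end{itemize}
These conditions are Galois invariant. So $U_\C$ is the
complexification of a subspace $U\subset R_{d-2}$ that is defined over
$\Q$.

For simple poles, \eqref{rosenlicht} just says that the residues over
$z$ add up to zero. Let $z\in S$, and let $\Gamma\ne\Gamma'$ be two
components through $z$. By \ref{linesconics} there is a form
$$a\>=\>a(z,\Gamma,\Gamma')\>\in\>U_\C$$
that vanishes on all other components, and for which $a\eta$ has a
pole at $z$ on both $\Gamma$ and $\Gamma'$, and no other pole. In
particular $U\ne0$. If $\Gamma$ is a conic, we are free to add a
multiple of $f_\Gamma$ to $a$, and similarly for $\Gamma'$.

However we choose them, the forms $a(z,\Gamma,\Gamma')$ span $U_\C$,
together with the forms $f_\Gamma$ for the conics $\Gamma$ that meet
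$S$. This remains true if, for real points $z$, we omit the pairs with
$\Gamma'=\ol\Gamma$. Indeed, there is a third component $\Gamma''$
through $z$, and we can use the pairs $(\Gamma,\Gamma'')$ and
$(\ol\Gamma,\Gamma'')$ instead.
\end{lab}

\begin{lem}\label{pairrel}
Let $z$, $\Gamma$, $\Gamma'$ be as in \ref{logforms}, with
$\Gamma'\ne\ol\Gamma$ if $z$ is real. For a suitable choice of
$a=a(z,\Gamma,\Gamma')$ there are $b_1,b_2\in U$ such that
$$(\re a)^2+(\im a)^2+b_1^2+b_2^2$$
vanishes on $C$. Moreover, for each real component
$\Delta\in\{\Gamma,\Gamma'\}$, one of the $b_j$ is a nonzero multiple
of $f_\Delta$.
\end{lem}

\begin{proof}
The form $a\ol a=(\re a)^2+(\im a)^2$ vanishes on every component that
does not belong to
$$T\>:=\>\{\Gamma,\Gamma'\}\cap\{\ol\Gamma,\ol{\Gamma'}\}.$$
If $z$ is real, then neither $\Gamma$ nor $\Gamma'$ is real, by
\ref{linesconics}. So $T$ is empty, and we take $b_1=b_2=0$.

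Let $z$ be nonreal. Every $\Delta\in T$ contains $z$ and $\ol z$.
Since the line through these two points is real, $\Delta$ is a conic.
The rational function $t=a/f_\Delta$ on $\Delta$ has a simple pole at
$z$ and no other pole. Subtracting a multiple of $f_\Delta$ from $a$,
we achieve that its zero is $\ol z$. We do this for every
$\Delta\in T$. As $T$ is stable under complex conjugation, the
function $\ol a/f_\Delta$ on $\Delta$ then has its only pole at
$\ol z$ and its only zero at $z$. Therefore
$$a\ol a\>=\>\kappa_\Delta f_\Delta^2\quad\text{on }\Delta,$$
with a constant $\kappa_\Delta\ne0$.

If $\Delta$ is real, then so is $\kappa_\Delta$. In the coordinate $t$
on $\Delta\cong\P^1$, complex conjugation is the map
$t\mapsto\kappa_\Delta/\ol t$. It has no fixed point, and so
$\kappa_\Delta<0$. For each real $\Delta\in T$ we let
$\sqrt{-\kappa_\Delta}\,f_\Delta$ be one of the $b_j$. If $T$ contains
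a nonreal conic $\Delta$, then $T=\{\Delta,\ol\Delta\}$. In this case
we put $b=\sqrt{-\kappa_\Delta}\,f_\Delta$ and $b_1=b+\ol b$. Any
$b_j$ not yet defined is taken to be zero. In all cases
$a\ol a+b_1^2+b_2^2$ vanishes on every component of $C$.
\end{proof}

\begin{lab}
Now add up the sums of squares from Lemma \ref{pairrel}, for all
admissible triples $(z,\Gamma,\Gamma')$. For each nonreal conic
$\Gamma$ that meets $S$, add also
$f_\Gamma\ol{f_\Gamma}=(\re f_\Gamma)^2+(\im f_\Gamma)^2$, which
vanishes on $C$. The total is a sum of squares of elements of $U$ that
vanishes on $C$. These elements span $U$, by \ref{logforms} and by the
last assertion of the lemma. In view of \ref{goal}, this proves
Theorem \ref{main}.
\qed
\end{lab}


\section{Rational denominators}\label{sect:denoms}

We first consider forms $f$ that are sums of squares over $\R$. Such a
form is a multiplier for itself over $\Q$, and is a denominator for
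itself over $\R$. We will show that a small perturbation in the
direction of a positive definite multiplier turns it into a
denominator over $\Q$, once the degree has been raised a little.

\begin{thm}\label{sosdenom}
Let $f\in\Q[\x]$ be a form of degree $d\ge4$ that is a sum of squares
over $\R$. Then $f$ has a positive definite denominator of degree
$2d-4$ over $\Q$.
\end{thm}

\begin{proof}
Put $d=2e$ and $k=d-2$. Write $f=g^2f_0$ over $\Q$, with $f_0$
squarefree. Also write $f=w^2\sum_ip_i^2$ over $\R$, where the $p_i$
are forms of some degree $m\le e$ without common factor. Since $f_0$
is squarefree, $w$ divides $g$. So
$$\sum_ip_i^2\>=\>f_0\,(g/w)^2.$$
Note that $m\le k$. Put $\sigma=(g/w)^2q^{k-m}$ and
$V=\sum_ip_iR_{k-m}\subset R_k$. Then $f_0\sigma\in\So V$. Let $h_0$
be a positive definite multiplier for $f$ over $\Q$ of degree $d-2$
(Theorem \ref{pdmult}), and let $\psi=h_0q^{e-1}\in R_{2k}$. We claim
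that
\begin{equation}\label{interior}
\psi+c\,f_0\sigma\>\in\>\So R_k\quad\text{for all large }c.
\end{equation}

For $m=0$ we have $V=R_k$, and this is clear. Otherwise the span of
the $p_i$ contains two coprime forms. They generate the saturated
ideal $I$ of a finite complete intersection in $\P^2_\R$. Let $B$ be
the coordinate ring of this scheme, in a real affine chart that
contains it. Since $k\ge2m-2$, the restriction map $R_k\to B$ is
surjective. Let $b_1,\dots,b_N$ be a basis of $B$. For small
$\epsilon>0$, the element $\psi-\sum_j(\epsilon b_j)^2$ of $B$ is
positive at all real points. So it is a square in each local factor of
$B$ with residue field $\R$. The other local factors contain
$\sqrt{-1}$, and all their elements are sums of squares. Hence $\psi$
is a sum of squares of elements that span $B$. Lift these elements to
forms $u_j\in R_k$. They span $R_k$ modulo $I_k\subset V$, and
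$$\psi-\sum_ju_j^2\>\in\>I_{2k}\>=\>R_kI_k\>\subset\>R_kV.$$
So \eqref{interior} follows from Lemma \ref{absorb}.

Fix a rational number $c>0$ for which \eqref{interior} holds. The form
$\sigma$ is a sum of squares, of degree $2s$ say, so it lies in the
closure of the open set $\So R_s$. Choose a rational form
$\sigma'\in\So R_s$ so close to $\sigma$ that
$h:=\psi+cf_0\sigma'$ still lies in $\So R_k$. Then $h$ is positive
definite. By Lemma \ref{round}(a), both $h$ and $\sigma'$ are sums of
squares over $\Q$, and hence so is
\[fh\>=\>q^{e-1}\cdot fh_0+c\,(gf_0)^2\sigma'.\qedhere\]
\end{proof}

The number $2d-4$ cannot be replaced by anything smaller than $d-2$,
as the forms in \ref{ex}.1 show. For these forms, and for all other
exceptional forms, we can give the precise answer.

\begin{prop}\label{excdenom}
Let $f$ be an exceptional form of degree $d\ge4$. Then $f$ is a sum of
squares over $\R$, and the least degree of a denominator for $f$ over
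$\Q$ is $d-2$.
\end{prop}

\begin{proof}
Factor $f=f_1\cdots f_r$ into nonnegative forms that are irreducible
over $\R$, with $\deg(f_j)=2e_j$. Then $f_j\in\So U_j$ for a subspace
$U_j\subset R_{e_j}$, as follows. If $f_j$ is a positive definite
quadratic form, let $U_j=R_1$. Otherwise $f_j=g_\Gamma\ol{g_\Gamma}$
for a nonreal line or conic $\Gamma$, and we let $U_j$ be spanned by
$\re g_\Gamma$ and $\im g_\Gamma$. In particular, $f$ is a sum of
squares over $\R$. The zero schemes $Z_j$ of the $U_j$ are pairwise
disjoint, since $C$ has only double points. If $C$ contains a conic,
we can assume by \ref{dfnexc}(2) that $U_1=R_1$. In any case $e_1=1$.

Consider $h=\sum_jq^{e_j-1}f/f_j$, a form of degree $d-2$. By
\eqref{adjiso} and \ref{linesconics}, the complexification of
$A_{d-1}$ is the sum of the spaces $f_\Gamma\cdot\C[\x]_{\deg\Gamma-1}$.
This means that $A_{d-1}=\sum_j(f/f_j)\,U_jR_{e_j-1}$, and therefore
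$$fh\>=\>\sum_j(f/f_j)^2\,f_j\,q^{e_j-1}\>\in\>\So A_{d-1}.$$
On the other hand $h\in\So W_r$, where $W_1=R_0$ and
$$W_j\>=\>U_jW_{j-1}+R_{e_j-1}U_1\cdots U_{j-1}\qquad(2\le j\le r).$$
We show by induction that $W_j=R_{t_j}$, where $t_j=e_1+\cdots+e_j-1$.
By the inductive hypothesis, $U_jW_{j-1}$ is the space of forms in
$R_{t_j}$ that vanish on $Z_j$. So we have to see that the second
summand maps onto $H^0(\cO_{Z_j}(t_j))$. For $i<j$, a general element
of $U_i$ has no zero on $Z_j$. This settles the case $e_j=1$, where
$Z_j$ is empty or a point. If $e_j=2$, then $Z_j$ is the intersection
of two conics, and $R_{e_j-1}U_1=R_2$ maps onto $H^0(\cO_{Z_j}(2))$.
This settles the other case.

Thus $h$ lies in the open set $\So R_{d/2-1}$. By Lemma \ref{round},
a nearby rational form is a denominator for $f$ over $\Q$. Smaller
degrees are excluded by Theorem \ref{main}.
\end{proof}

\begin{lab}
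We now turn to arbitrary nonnegative forms. For even $d$, and for
$k=\Q$ or $\R$, let $D_k(d)$ be the least number such that every
nonnegative ternary form of degree $d$ over $k$ has a denominator over
$k$ of degree at most $D_k(d)$. Hilbert's bound is $D_\R(d)\le H(d)$,
where
$$H(d)\>=\>2\Bigl\lfloor\frac{(d-2)^2}{16}\Bigr\rfloor$$
is the sum of the positive numbers among $d-4,\,d-8,\,\dots$.
\end{lab}

\begin{thm}\label{transfer}
For every even $d\ge2$ we have
$$D_\R(d)\>\le\>D_\Q(d)\>\le\>D_\R(d-2)+d-2.$$
The upper bound holds with positive definite denominators.
\end{thm}

\begin{proof}
Let $f\in\Q[\x]$ be nonnegative of degree $d$, and let $h$ be a
positive definite multiplier for $f$ over $\Q$ of degree $2j=d-2$
(Theorem \ref{pdmult}). Choose $\epsilon>0$ such that
$h'=h-\epsilon q^j$ is positive definite, and let $\sigma$ be a
denominator for $h'$ over $\R$ of degree $2s=D_\R(d-2)$. For all
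$\gamma$ in a neighborhood $\Omega$ of the identity in
$\mathrm{GL}_3(\R)$, the form $h-h'\circ\gamma$ is close to
$\epsilon q^j$, and so lies in $\So R_j$. We have
\begin{equation}\label{average}
(\sigma\circ\gamma)\,h\>=\>(\sigma h')\circ\gamma+
(\sigma\circ\gamma)(h-h'\circ\gamma).
\end{equation}
Let $u\ne0$ be a form whose square occurs in a sum of squares
representation of $\sigma$. The representation of $\mathrm{GL}_3(\R)$
on $R_s$ is irreducible, and $\Omega$ is Zariski dense. So there are
$\gamma_1,\dots,\gamma_N\in\Omega$ for which the $u\circ\gamma_i$ span
$R_s$. The form $\tau=\sum_i\sigma\circ\gamma_i$ lies in $\So R_s$,
and $\tau h\in\So R_{s+j}$ by \eqref{average}. Both conditions on
$\tau$ are open, so they hold for some rational form $\tau'$. By Lemma
\ref{round}(a), $\tau'$ and $\tau'h$ are sums of squares over $\Q$.
Since $f\cdot\tau'h=\tau'\cdot fh$, the form $\tau'h$ is a positive
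definite denominator for $f$ over $\Q$, of degree $2s+d-2$.

For the first inequality, approximate a nonnegative real form by
positive definite rational forms. Take denominators of degree
$D_\Q(d)$ for these, scale them to have norm one, and pass to a
convergent subsequence. The limit is a denominator over $\R$, since
the cones of sums of squares are closed.
\end{proof}

For Hilbert's bound, the classification gives a sharper statement.

\begin{cor}\label{hilbbound}
For every even $d\ge4$ we have $d-2\le D_\Q(d)\le H(d)+2$. In
particular,
$$D_\Q(4)=2,\quad D_\Q(6)=4,\quad D_\Q(8)=6.$$
\end{cor}

\begin{proof}
The lower bound is given by the forms in \ref{ex}.1. We prove the
upper bound by induction, starting with $D_\Q(0)=D_\Q(2)=0$. Note that
$H(d)=H(d-4)+d-4$ for $d\ge4$. If $f$ is exceptional, it has a
denominator of degree $d-2\le H(d)+2$ by Proposition \ref{excdenom}.
Otherwise $f$ has a multiplier $h$ of degree $d-4$ over $\Q$, by
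Theorem \ref{main}. This form is nonnegative, so it has a denominator
$\sigma$ over $\Q$ of degree at most $H(d-4)+2$. Then $h\sigma$ is a
denominator for $f$ of degree at most $H(d)+2$.
\end{proof}


\section{Some open questions}\label{sect:open}

\begin{lab}
Let $f\in\Q[\x]$ be a ternary form of degree $d$ that is a sum of
squares over $\R$. Does $f$ always have a denominator of degree $d-2$
over $\Q$? This would close the gap left by Theorem \ref{sosdenom}.
The answer is yes if $f$ is exceptional, and also if $d\le8$, by
\ref{excdenom} and \ref{hilbbound}.
\end{lab}

\begin{lab}
Is $D_\Q(d)-D_\R(d)$ bounded independently of $d$? Theorem
\ref{transfer} only shows that this difference is at most $d-2$.
\end{lab}

\begin{lab}
Is there an analogue of Theorem \ref{transfer} in more than three
variables? The averaging argument in its proof works in any number of
variables. It shows that a degree bound valid for all nonnegative real
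forms of a given degree also holds over $\Q$, without loss, for the
positive definite rational forms of that degree. But the reduction to
positive definite forms breaks down. Indeed, regard a form $f$ from
\ref{ex}.1 as a form in $x_0,\dots,x_3$. Comparing terms of lowest
order at the point $(0:0:0:1)$, one sees that every multiplier for $f$
over $\Q$ vanishes there.
\end{lab}


\end{document}
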